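\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
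\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title[K-moduli limits of moduli of rank two bundles]{K-moduli limits of the moduli spaces of rank two bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli spaces of rank two bundles with fixed determinant on curves of genus $g\geq 3$ are Fano varieties. Their closure in the K-moduli space is a birational model of $\Mbar_g$. We determine the K-moduli limit at the general point of every boundary divisor of $\Mbar_g$ and of many deeper strata. It is represented by an algebra of conformal blocks, twisted so that at each separating node the side of smaller genus has odd degree.

We deduce that the divisor of elliptic tails is contracted, for every $g\geq 3$ and for both parities of the degree. Thus the K-moduli compactification is not the Deligne--Mumford compactification. Finally, we compute the CM line bundle in terms of zeta values.
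\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of vector bundles on a complex curve have been studied since the 1960s by means of invariant theory, gauge theory and conformal field theory. If the determinant is fixed, they are Fano varieties \cite{DN89}. This places them within the theory of K-stability, which provides projective moduli spaces for K-polystable Fano varieties \cite{LXZ22,Xu25}.

Fix $g\geq 3$ and $d\in\Z/2$. For a smooth projective curve $C$ of genus $g$, let $\SU_C(2,d)$ be the moduli space of semistable rank two bundles with a fixed determinant of degree $d$ modulo $2$. Keller \cite{Ke} proved that it is K-stable for general $C$; see also the recent preprint \cite{Pre26}. Let $M^K_{g,d}$ be the closure of these points in the K-moduli space. We obtain a birational map
\[ \phi:\Mbar_g\dashrightarrow M^K_{g,d}. \]
This map appears in the problem list of Xu and Zhuang \cite{XZ26}, where it is conjectured to be an isomorphism over $M_g$. We study it at the boundary. The first question is whether $\phi$ is an isomorphism, that is, whether K-stability recovers the stable curves of Deligne and Mumford. To our knowledge this was open for every $g\geq 3$. In genus two the moduli spaces are $\P^3$ and the intersections of two quadrics in $\P^5$, whose K-moduli space was determined in \cite{SS17}.

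\subsection*{Limits at nodal curves}
The anticanonical ring of $\SU_C(2,d)$ is an algebra of conformal blocks. Such algebras extend to stable curves and yield flat degenerations of the moduli spaces \cite{Ma18,BG19,MY20}. Over a reducible curve there are several of them, because Hecke transformations move degree from one component to another. We record the choice by a \emph{colouring}, which declares each component to be even or odd. A coloured curve $C$ has an algebra $A(C)$, and we put $N(C)=\Proj A(C)$.

A separating node cuts $C$ into two sides. We call the colouring \emph{balanced} if each separating node has a side of genus at most $g/2$ whose total degree is odd. Balanced colourings exist in both degrees $d$. A \emph{hub} is a smooth rational component all of whose nodes are separating.

\begin{theo}[Theorem \ref{theo:limits}]\label{theo:intro1}
Let $C$ be a general stable curve with a given dual graph, and assume that $C$ has no hub. For every balanced colouring of degree $d$, the variety $N(C)$ is a K-semistable $\Q$-Fano variety. The map $\phi$ is regular at $[C]$ and sends it to the K-polystable degeneration of $N(C)$.
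\end{theo}

In particular, the theorem applies to the general point of each boundary divisor $\Delta_0,\dots,\Delta_{\lfloor g/2\rfloor}$.

We prove it by specialising to a curve with trivalent dual graph. There $N(C)$ has a toric degeneration \cite{Ma18,BGM22}. Without separating nodes this toric variety is K-semistable by symmetry, and we claim no novelty in that case (cf.\ \cite{Ke}). With separating nodes it is usually unstable. We therefore degenerate at the non-separating nodes only. The result carries a torus action whose quotient is a product of projective lines, one for each separating node. In the spirit of \cite{IS17}, K-semistability reduces to inequalities on these lines. One of them is the balancing condition.

\subsection*{Elliptic tails}
In a balanced colouring an elliptic tail is odd. An elliptic curve has only one stable rank two bundle with a given determinant of odd degree, and as a result $N(C)$ does not see the $j$-invariant of the tail.

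\begin{theo}[Theorem \ref{theo:tails}, Corollary \ref{coro:notDM}]
For all $g\geq 3$ and $d\in\Z/2$, the map $\phi$ contracts $\Delta_1$ to a subvariety of dimension at most $3g-5$. In particular, $\phi$ does not identify $\Mbar_g$ with $M^K_{g,d}$ or with its normalisation.
\end{theo}

\subsection*{The CM line bundle}
The K-moduli space is polarised by the CM line bundle. Put $Z_d(s)=\sum_{j\geq 1}(-1)^{d(j-1)}j^{-s}$.

\begin{theo}[Theorem \ref{theo:CM}]
On balanced curves the CM class is a positive multiple of $3\lambda-\sum_i b_i\delta_i$, where
\[ b_0=\frac13-\frac{Z_d(2g)}{2\pi^2Z_d(2g-2)},\qquad b_1=12b_0-3, \]
and the other $b_i$ are explicit quotients of integrals of Bernoulli polynomials.
\end{theo}

These results suggest that the normalisation of $M^K_{g,d}$ is Schubert's space of pseudostable curves. We do not prove this, and state it as Conjecture \ref{conj}. We leave open whether $\phi$ is regular at curves with hubs and at special points of the strata, and whether it contracts anything besides elliptic tails.

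\subsection*{Reader's guide}
In Section \ref{sec:blocks} we introduce the algebras $A(C)$ and their degenerations. Section \ref{sec:Kss} contains the proof of K-semistability for trivalent graphs. We apply it to the map $\phi$ in Section \ref{sec:boundary} and compute the CM class in Section \ref{sec:CM}.

\section{The algebra of conformal blocks}\label{sec:blocks}

\subsection{Generalised theta functions}
Let $G=\SL(2,\C)$ and $V_\ell=\Sym^\ell\C^2$. Let $(C,y_1,\dots,y_n)$ be a stable pointed curve of genus $h$. On the stack of $G$-bundles $W$ on $C$ with lines $L_i\subset W_{y_i}$ we have the line bundles
\[ \L(k;\ell_1,\dots,\ell_n)=\det R\Gamma(C,W)^{-k}\otimes L_1^{-\ell_1}\otimes\dots\otimes L_n^{-\ell_n}. \]
We call $k$ the level and $\ell_i$ the weights, and denote the space of sections by $H_k(C;\ell_1,\dots,\ell_n)$.

\begin{theo}[\cite{TUY89,Fa94,Pa96,BF19}]\label{theo:blocks}
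Let $0\leq\ell_i\leq k$. The direct image of $\L(k;\ell)$ on $\overline{\mathcal M}_{h,n}$ is a vector bundle, and its formation commutes with base change. It is dual to the bundle of covacua, up to a twist by a line bundle which depends linearly on $(k,\ell)$. With $\kappa=k+2$, its rank is
\begin{equation}\label{equ:verlinde}
\Big(\frac{\kappa}{2}\Big)^{h-1}\sum_{j=1}^{\kappa-1}\Big(\sin\frac{\pi j}{\kappa}\Big)^{2-2h-n}\prod_{i=1}^n\sin\frac{\pi j(\ell_i+1)}{\kappa}.
\end{equation}
\end{theo}

The rank is zero if $\sum\ell_i$ is odd. For $h=n=1$ and even $\ell$ it is $k+1-\ell$. For $h=0$ and three weights $a,b,c$ it is at most one, with equality if and only if the \emph{fusion rule} holds:
\begin{equation}\label{equ:fusion}
\tfrac{a+b-c}{2},\quad \tfrac{a-b+c}{2},\quad \tfrac{-a+b+c}{2},\quad k-\tfrac{a+b+c}{2}\quad\in\ \N=\{0,1,2,\dots\}.
\end{equation}
We recall the effect of Hecke transformations \cite{NR75}.

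\begin{lemm}\label{lemm:hecke}
Let $C$ be smooth. Then $H_k(C;\ell)=0$ unless $0\leq\ell_i\leq k$ for all $i$. There are isomorphisms
\[ H_k(C;\ell_1,\ell_2,\ell_3,\dots)\cong H_k(C;k-\ell_1,k-\ell_2,\ell_3,\dots) \]
compatible with products. The same holds, equivariantly, if the bundles are framed at some further points.
\end{lemm}
\begin{proof}
The stack has two $\P^1$-fibrations attached to $y_i$. The first forgets $L_i$. The second replaces $(W,L_i)$ by $\ker(W\to W_{y_i}/L_i)$. The line bundle has degrees $\ell_i$ and $k-\ell_i$ on their fibres, which gives the vanishing.

Perform this modification at $y_1$ and $y_2$ and twist by a square root of $\O(y_1+y_2)$. As new lines take the kernels of the maps to $W_{y_1}$ and $W_{y_2}$. This is an automorphism of the stack, and it exchanges the two fibrations at $y_1$ and at $y_2$. The Picard group is the lattice of all $(k;\ell)$, so the automorphism acts on it as claimed. Choosing isomorphisms on a basis of this lattice makes the maps multiplicative. Frames at other points are carried along.
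\end{proof}

\begin{defi}
A \emph{coloured curve} is a stable curve $C$ of genus $g$ with finitely many distinct smooth points, called marks. The degree of a subcurve is its number of marks modulo $2$. We put
\[ A(C)=\bigoplus_{m\geq0}A_m,\qquad A_m=H_{4m}(C;4m,\dots,4m),\qquad N(C)=\Proj A(C). \]
The colouring is \emph{balanced} if each separating node has a side of genus at most $g/2$ and odd degree.
\end{defi}

If $C$ is smooth, the line bundle descends along the second fibration at every mark. Hence $N(C)=\SU_C(2,d)$, where $d$ is the degree of $C$.

\subsection{Degenerations at the nodes}
Let $E$ be the set of nodes of a coloured curve $C$, and let $C_v$ be the components of its normalisation. Define $R_v=\bigoplus_m R_{v,m}$ in the same way as $A(C)$, using $G$-bundles on $C_v$ framed at the preimages of the nodes. A $G$-bundle on $C$ is obtained by identifying frames, so
\begin{equation}\label{equ:glue}
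A_m=\Big(\bigotimes_vR_{v,m}\Big)^{G^E}.
\end{equation}
By Lemma \ref{lemm:hecke} we may add or remove two marks on one component. Thus $A(C)$ depends only on the degrees of the components, and we may assume that each carries at most one mark.

At a framed point, the highest weight vectors of weight $\ell$ are the sections obtained by using a line with weight $\ell$ instead of a frame. Therefore
\begin{equation}\label{equ:fact}
A_m=\bigoplus_{\ell\in\N^E}A_{m,\ell},\qquad A_{m,\ell}\cong\bigotimes_vH_{4m}(C_v;\ell).
\end{equation}
Here both preimages of a node $e$ have weight $\ell_e$, and the marks have weight $4m$.

\begin{lemm}[cf.\ \cite{Ma18}]\label{lemm:gr}
For $F\subset E$, the function $\sum_{e\in F}\ell_e$ defines an increasing multiplicative filtration on $A(C)$. The algebra $\gr_FA(C)$ is obtained from \eqref{equ:glue} as follows. For each $e\in F$, replace the two frames by lines of the same weight $\ell_e$, omit the $G$-invariants at $e$, and sum over $\ell_e$.
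\end{lemm}
\begin{proof}
The product of isotypic components of weights $\ell$ and $\ell'$ has weights at most $\ell+\ell'$. For each $e\in F$, project the invariant vector of $V_{\ell_e}\otimes V_{\ell_e}$ to the tensor product of the highest and the lowest weight line. This gives the required linear isomorphism. It is multiplicative, since only the extreme components of two factors contribute to the extreme component of their product.
\end{proof}

\subsection{Graph curves}
A \emph{graph curve} is a stable curve for which every $C_v$ is a $\P^1$ with three preimages of nodes.

Call a graded algebra $A$ with $A_0=\C$ \emph{anticanonical} if it is a finitely generated normal domain with rational singularities, $\omega_A\cong A(-1)$, and $\C^*$ acts freely in codimension one on $\Spec A$. Then $N=\Proj A$ is a $\Q$-Fano variety and $A_m=H^0(N,-mK_N)$. These conditions are open in flat families of finitely generated graded algebras; for rational singularities see \cite{El78}. Such a family over a smooth base gives a $\Q$-Gorenstein family of $\Q$-Fano varieties. Applying this to a Rees algebra, we see that $A$ is anticanonical whenever $\gr A$ is.

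\begin{prop}\label{prop:anti}
Let $C$ be a coloured graph curve and $F\subset E$. Then $\gr_FA(C)$ is anticanonical. For the grading by $(m,(\ell_e)_{e\in F})$, its canonical module is generated in degree $w_0=(1,2,\dots,2)$.
\end{prop}
\begin{proof}
The algebra $\gr_FA(C)$ degenerates to $\gr_EA(C)$ compatibly with this grading, so we may take $F=E$. By Lemma \ref{lemm:gr}, this algebra is a domain whose graded pieces have dimension at most one. Hence it is a semigroup algebra. The semigroup is defined by \eqref{equ:fusion} at every vertex, with $k=4m$. At an odd vertex one weight $a$ is replaced by $4m-a$, by Lemma \ref{lemm:hecke}.

This is the set of points of a lattice in a rational cone, so the algebra is normal with rational singularities. Each linear form in \eqref{equ:fusion} is integral on the lattice and equals $1$ at $w_0$. So the interior lattice points are the translates by $w_0$ of the points of the semigroup, and $w_0$ generates the canonical module.

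Finally, fix one of these forms and an edge $e$ at its vertex which is not a loop. Changing the $e$-coordinate of $w_0$ by $\pm2$ gives a lattice point with $m=1$ in the kernel of the form. Thus $\C^*$ acts freely in codimension one.
\end{proof}

\begin{prop}\label{prop:family}
Let $\A=\bigoplus_m\A_m$ be the sheaf of algebras attached to a family of coloured curves over a smooth variety $S$. Assume that the fibre over $s_0$ is a graph curve. Then near $s_0$ the algebra $\A$ is finitely generated with anticanonical fibres.
\end{prop}
\begin{proof}
Take $S$ affine. Let $\A'\subset\A$ be generated by lifts of finitely many homogeneous generators of $\A_{s_0}$. By Nakayama's lemma, $\A'=\A$ over the local ring of $s_0$. After shrinking $S$, the algebra $\A'$ is therefore flat with anticanonical fibres of dimension $3g-2$.

Choose $3g-2$ elements of $\A'$ of the same degree which are algebraically independent in $\A_{s_0}$. Their ratios define a rational map to $\P^{3g-3}$ from the stack of bundles, which is smooth over $S$. This map is dominant on the fibre over $s_0$, hence on all nearby fibres. So the image of the domain $\A'_s$ in $\A_s$ has dimension $3g-2$, and $\A'_s\to\A_s$ is injective. It is bijective because the Hilbert functions agree.
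\end{proof}

\section{K-semistability for graph curves}\label{sec:Kss}

For a function of $\ell\in\N^E$, we denote by $\E_m$ its mean over the decomposition \eqref{equ:fact}, where each $\ell$ is counted $\dim A_{m,\ell}$ times.

\subsection{The weight at a separating node}
For $h\geq1$ and $0<\theta<1$ put
\[ f_h(\theta)=\sum_{j\geq1}\frac{\sin\pi j\theta}{j^{2h-1}}. \]
Up to a constant this is the Bernoulli polynomial $B_{2h-1}(\theta/2)$. In particular, $f_1$ and $f_2$ are positive multiples of $1-\theta$ and $\theta(1-\theta)(2-\theta)$. For $1\leq h\leq g/2$ put
\[ F_h(\theta)=\begin{cases} f_h(1-\theta)\,f_{g-h}(1-\theta)&\text{if } d=0,\\ f_h(1-\theta)\,f_{g-h}(\theta)&\text{if } d=1.\end{cases} \]

\begin{lemm}\label{lemm:mean}
Let $C$ be balanced of degree $d$, and let $e$ be a separating node with sides of genera $h\leq g-h$. Put $\theta_e=(\ell_e+1)/(4m+2)$.
\begin{itemize}
\item[i)] For every polynomial $\psi$ we have $\E_m\psi(\theta_e)=\int_0^1\psi F_h\big/\int_0^1F_h+o(1/m)$.
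\item[ii)] We have $\E_m\ell_e\geq2m-o(m)$.
\end{itemize}
\end{lemm}
\begin{proof}
i) Let $\kappa=4m+2$. The multiplicity of a value of $\ell_e$ is the product of the ranks \eqref{equ:verlinde} of the two sides. It vanishes for odd $\ell_e$. So $\theta_e$ runs through the midpoints of a partition of $[0,1]$ into intervals of length $2/\kappa$.

For an even side of genus one the rank is $\kappa(1-\theta_e)$. For an even side of genus $i\geq2$, the terms $j$ and $\kappa-j$ in \eqref{equ:verlinde} agree. For $j\leq\kappa/2$ we have
\[ \Big(\frac{\kappa}{\pi}\sin\frac{\pi j}{\kappa}\Big)^{1-2i}=j^{1-2i}\big(1+O(j^2/\kappa^2)\big). \]
Up to a factor independent of $\ell_e$, the rank is therefore $f_i(\theta_e)+O(\kappa^{-2}\log\kappa)$. For an odd side, $\theta_e$ is replaced by $1-\theta_e$. The midpoint rule has error $O(\kappa^{-2})$, and the claim follows.

ii) By i) it suffices to show $\int_0^1(\theta-\frac12)F_h\geq0$. We will prove that $F_h(1-\theta)\geq F_h(\theta)$ for $0<\theta<\frac12$. Put
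\[ r_i=\frac{f_i(\theta)-f_i(1-\theta)}{f_i(\theta)+f_i(1-\theta)}. \]
Then $r_1=1-2\theta$ and $r_2=(1-2\theta)/3$. Let $i\geq3$. The inequality $|\sin jx|\leq j|\sin x|$ gives
\[ \Big|\frac{f_i(\theta)}{\sin\pi\theta}-1\Big|\leq\zeta(4)-1<0.09\qquad\text{on }(0,1). \]
The numerator of $r_i$ is $2^{2-2i}f_i(2\theta)$. Hence $r_i=2^{2-2i}c_i\cos\pi\theta$ with $0.8<c_i<1.2$. As $\cos\pi\theta\leq\frac\pi2(1-2\theta)$, we obtain
\[ 1>r_1>r_2>r_3>\dots>0. \]
So the ratios $\rho_i=f_i(\theta)/f_i(1-\theta)$ decrease with $i$ and exceed $1$. Finally, $F_h(1-\theta)/F_h(\theta)=\rho_h\,\rho_{g-h}^{\pm1}\geq1$.
\end{proof}

\subsection{A torus action with quotient a product of lines}
For the rest of this section, $C$ is a balanced graph curve without hubs. We call its separating nodes \emph{bridges}. A trivalent vertex cannot meet exactly two bridges, so every vertex meets at most one. Let $F$ be the set of non-separating nodes, and put
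\[ B=\gr_FA(C)=\bigoplus_wB_w,\qquad w=(m,(\ell_f)_{f\in F}),\qquad N=\Proj B. \]

Fix a bridge $e$. Let $a_1,a_2$ be the weights of the other two half-edges at one end of $e$, and $a_3,a_4$ those at the other end. If an end is odd, we apply Lemma \ref{lemm:hecke} to its mark and to one of its two half-edges. The mark disappears, and the corresponding $a_i$ is $4m-\ell_f$ instead of $\ell_f$. In all cases the $a_i$ are linear functions of $w$. Put
\[ u_j=2(a_1+a_j)-(a_1+a_2+a_3+a_4),\qquad j=2,3,4. \]

\begin{lemm}\label{lemm:symm}
We have $\E_m\ell_f=2m$ for all $f\in F$. In particular, $\E_ma_i=2m$ and $\E_mu_j=0$. Moreover, $\E_m|u_3|=\E_m|u_4|$.
\end{lemm}
\begin{proof}
The fusion rule is invariant under $(a,b,c)\mapsto(k-a,k-b,c)$. Choose a simple cycle through $f$ and replace every weight $\ell$ on it by $4m-\ell$. This preserves $\dim A_{m,\ell}$, which proves the first claim.

Exchanging $a_1$ and $a_2$ exchanges $|u_3|$ and $|u_4|$. So it suffices to show that the multiplicity of $(a_1,\dots,a_4)$ is symmetric in $a_1,a_2$. If the two half-edges form a loop, they are subject to the symmetric condition $a_1=a_2$ or $a_1+a_2=4m$. Otherwise, remove their vertex from its side of $e$. What remains is connected, since the two half-edges lie on a common cycle. It contributes a rank \eqref{equ:verlinde} with weights $a_1,a_2,4m,\dots,4m$, and this is symmetric.
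\end{proof}

We now describe $B$ explicitly. Consider $\P^1$ with two lines and one frame, and restrict sections to the open locus where the bundle is trivial. This embeds the sections of level $4m$ and weights $a_1,a_2$ into $V_{a_1}\otimes V_{a_2}$, compatibly with $G$ and with products. By \eqref{equ:fusion}, the image is the sum of the components $V_\ell$ with $\ell\leq8m-a_1-a_2$.

Thus the two ends of $e$ contribute a subspace $B_{w,e}$ of
\[ I_a=(V_{a_1}\otimes V_{a_2}\otimes V_{a_3}\otimes V_{a_4})^G. \]
It is cut out by an upper bound on $\ell_e$. The space $I_a$ is spanned by monomials in the determinants $p_{ij}$ of four vectors in $\C^2$. The products
\[ Q_2=p_{12}p_{34},\qquad Q_3=p_{13}p_{24},\qquad Q_4=p_{14}p_{23} \]
satisfy $Q_2-Q_3+Q_4=0$. We regard them as linear forms on a line $\P^1_e$, with zeros $P_2,P_3,P_4$. Let $\mu_a$ be the product over $j$ of the $|u_j|/2$-th power of a factor of $Q_j$. We take the factor $p_{1j}$ if $u_j\geq0$ and the other one otherwise. Every monomial in $I_a$ is $\mu_a$ times a monomial in the $Q_j$. So if $I_a\neq0$, then
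\[ I_a=\mu_a\cdot H^0(\P^1_e,\O(n_a)),\qquad n_a=\tfrac14\Big(\sum_ia_i-|u_2|-|u_3|-|u_4|\Big). \]
The components $V_{\ell'}\subset V_{a_1}\otimes V_{a_2}$ with $\ell'\leq\ell$ form the multiples of $p_{12}^{(a_1+a_2-\ell)/2}$. Therefore
\begin{equation}\label{equ:Bwe}
B_{w,e}=\mu_a\,Q_2^{\,t}\cdot H^0(\P^1_e,\O(n_a-t))\qquad\text{for some } t=t(w,e)\geq0.
\end{equation}
Moreover, the possible orders of divisibility by $p_{12}$ in $B_{w,e}$ are the numbers $(a_1+a_2-\ell_e)/2$, where $\ell_e$ runs through the weights allowed by the fusion rule at both ends of $e$.

A vertex which meets no bridge contributes a semigroup algebra. Hence every non-zero $B_w$ is the tensor product of the $B_{w,e}$, and multiplication in $B$ is multiplication of polynomials. Put
\[ Y=\prod_{e\text{ bridge}}\P^1_e. \]
For $w=jw_0$ we have $a_i=2j$, $\mu_a=1$ and $t=0$. Thus
\[ B_{jw_0}=H^0(Y,\O(2j,\dots,2j))=H^0(Y,-jK_Y). \]

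Let $T$ be the torus which acts faithfully on $N$ through the weights $\ell_f$. By Proposition \ref{prop:anti}, $B_{jw_0}$ is the space of $T$-invariant sections of $-jK_N$. So $Y$ is the GIT quotient of $N$. By \eqref{equ:Bwe} the field of invariant rational functions is $\C(Y)$, and $N$ is equivariantly birational to $Y\times T$. Let $\overline T$ be a smooth toric compactification of $T$, and let $\partial\subset Y\times\overline T$ be the pullback of its boundary.

\begin{lemm}\label{lemm:crepant}
For $0\neq s\in B_{jw_0}$, the pair $(N,\frac1j\dv_Ns)$ is crepant birational to $(Y\times\overline T,\ \partial+\frac1j\dv_Ys\times\overline T)$.
\end{lemm}
\begin{proof}
Let $\tau$ be an invariant volume form on $T$. For $0\neq q\in B_{w_0}$, the rational top form $1/q$ on $N$ is $T$-invariant. So it equals $\alpha_q\wedge\tau$ for a rational top form $\alpha_q$ on $Y$. The rational section $q\alpha_q$ of $K_Y\otimes\O(2,\dots,2)\cong\O_Y$ does not depend on $q$. It suffices to show that it is constant, because then both pairs are defined by the same pluricanonical form $1/s$.

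Let $D\subset Y$ be a prime divisor, and choose $q$ not vanishing along $D$. The quotient map $N^{ss}\to Y$ is surjective and $D$ is Cartier. So some prime divisor $D'\subset N^{ss}$ dominates $D$. Let $c\geq1$ be its multiplicity in the pullback of $D$. The form $\alpha_q\wedge\tau$ has order $0$ along $D'$. If $z$ is a local equation of $D$, this form is $z^{\ord_D\alpha_q+1}$ times a logarithmic form, which has at most a simple pole along $D'$. Hence $c(\ord_D\alpha_q+1)\leq1$, that is, $\ord_D\alpha_q\leq0$. So $q\alpha_q$ has no zeros and is constant.
\end{proof}

\subsection{The valuative criterion}
We recall the criterion of Fujita and Li in the form given in \cite{BJ20,Xu25}. Let $v$ be a divisorial valuation on a $\Q$-Fano variety $N$, with log discrepancy $A_N(v)$. For sufficiently divisible $m$, choose a basis $s_1,\dots,s_r$ of $H^0(N,-mK_N)$ compatible with the filtration by $v$, and put
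\[ S_m(v)=\frac1{mr}\sum_iv(s_i),\qquad S(v)=\lim_mS_m(v). \]
Then $N$ is K-semistable if and only if $S(v)\leq A_N(v)$ for all $v$. If a torus acts on $N$, it is enough to test invariant valuations \cite{Zh21}. Furthermore, K-semistability is Zariski open in $\Q$-Gorenstein families of $\Q$-Fano varieties \cite{BLX22}.

\begin{theo}\label{theo:graph}
Let $C$ be a balanced graph curve without hubs. Then $N(C)$ is K-semistable.
\end{theo}
\begin{proof}
The variety $N(C)$ degenerates to $N=\Proj B$. By openness it suffices to treat $N$.

Let $v$ be a $T$-invariant divisorial valuation. Choose a point $P=(P^e)_e\in Y$ in the image of the centre of $v$ on $Y\times\overline T$. Choose affine coordinates $z_e$ centred at the $P^e$ and an ordering of the bridges. A non-zero element of $B_w$ is the product of the monomials $\mu_a$ with a multihomogeneous form on $Y$. We assign to it the lexicographically smallest exponent of this form in the coordinates $z_e$. This defines a second filtration on $B_w$.

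As in \cite{AZ22}, we use that two filtrations of a vector space admit a common compatible basis. Choose one in each $B_w$ of degree $m$. Together they form a basis $s_1,\dots,s_r$ of $H^0(N,-mK_N)$, which is compatible with $v$ because $v$ is $T$-invariant. By Lemma \ref{lemm:symm},
\[ s=s_1\cdots s_r\in B_{mrw_0}. \]
Let $mr\cdot(\beta_e)_e$ be the lexicographically smallest exponent of $s$, viewed as a form on $Y$. We claim that $\beta_e\leq1+o(1)$ as $m\to\infty$.

Fix a bridge $e$. Since $\E_mu_j=0$, the product of the monomials $\mu_a$ over the basis is $\prod_jQ_j^{\,r\E_m|u_j|/4}$. The exponents attained on $B_w$ form a product of intervals, one for each bridge, and each exponent is attained by exactly one basis element. If $P^e\neq P_2$, then by \eqref{equ:Bwe} the interval for $e$ is $\{0,\dots,n_a-t\}$. Its mean is at most $n_a/2$. There are three cases.

\begin{itemize}
\item[a)] If $P^e\notin\{P_2,P_3,P_4\}$, then
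\[ m\beta_e\leq\tfrac12\E_mn_a\leq\tfrac18\sum_i\E_ma_i=m. \]
\item[b)] If $P^e=P_3$, then by Lemma \ref{lemm:symm}
\[ m\beta_e\leq\tfrac14\E_m|u_3|+\tfrac12\E_mn_a=m+\tfrac18\E_m\big(|u_3|-|u_4|-|u_2|\big)\leq m. \]
The case $P^e=P_4$ is the same.
\item[c)] If $P^e=P_2$, then $m\beta_e$ is the mean order of divisibility by $p_{12}$. By Lemma \ref{lemm:mean} ii),
\[ m\beta_e=\tfrac12\E_m(a_1+a_2-\ell_e)\leq m+o(m). \]
\end{itemize}

So there are $\varepsilon_m\geq0$ tending to zero with $\beta_e\leq1+\varepsilon_m$ for all $e$. Rescaling the $z_e$ with suitable positive weights degenerates $s$ to its smallest monomial. By semicontinuity of the log canonical threshold, the pair
\[ \Big(Y,\ \frac{\dv_Ys}{(1+\varepsilon_m)\,mr}\Big) \]
is log canonical near $P$. The same then holds for its product with the toric pair $\overline T$, on an open set which meets the centre of $v$.

Let $A'(v)$ be the log discrepancy of $v$ for $(Y\times\overline T,\partial)$. It does not depend on $m$. Lemma \ref{lemm:crepant} gives
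\[ A_N(v)-S_m(v)=A'(v)-\tfrac1{mr}\,v(\dv_Ys\times\overline T)\geq-\varepsilon_mA'(v). \]
Letting $m\to\infty$, we obtain $S(v)\leq A_N(v)$.
\end{proof}

\section{The boundary of the K-moduli space}\label{sec:boundary}

\subsection{General points of the strata}

\begin{lemm}\label{lemm:specialise}
The closure of a stratum of stable curves without hubs contains a graph curve without hubs, obtained by adding only non-separating nodes.
\end{lemm}
\begin{proof}
In the dual graph, replace the genus of each vertex by loops. As there is no hub, every vertex now lies on a cycle. Consider a vertex of valence at least four and a simple cycle through it. Split the vertex into two vertices of valence at least three, joined by a new edge, so that the two half-edges of the cycle go to different vertices. The new edge and both new vertices lie on a cycle. An old edge is a bridge if and only if it was one before. Repeat until the graph is trivalent.
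\end{proof}

\begin{theo}\label{theo:limits}
Let $C$ be a general stable curve with a given dual graph, and assume that $C$ has no hub. For every balanced colouring of degree $d$, the variety $N(C)$ is a K-semistable $\Q$-Fano variety. The map $\phi$ is regular at $[C]$ and sends it to the K-polystable degeneration of $N(C)$.
\end{theo}
\begin{proof}
There are finitely many choices for the degrees of the components, so we may fix one. Let $C_0$ be the graph curve of Lemma \ref{lemm:specialise}, and let $S$ be the smooth base of an algebraic miniversal deformation of $C_0$. One branch of the boundary of $S$ dominates the given stratum. Along this branch, each component of $C$ specialises to a union of components of $C_0$. For each odd component, we put a mark on one member of this union. After an \'etale base change, the marks extend to sections over $S$.

The colouring of $C_0$ is balanced, since no separating node was added. By Proposition \ref{prop:family}, Theorem \ref{theo:graph} and openness, we may shrink $S$ so that $\Proj\A\to S$ is a $\Q$-Gorenstein family of K-semistable $\Q$-Fano varieties. It defines a morphism from $S$ to the K-moduli space, which takes each fibre to its K-polystable degeneration \cite{Xu25}. On the locus of smooth curves this is the composition of $S\to\Mbar_g$ with $\phi$.

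The map $S\to\Mbar_g$ is quasi-finite and open, and $\Mbar_g$ is normal. So $\phi$ is regular on its image, with the stated values. This image contains the general point of the stratum.
\end{proof}

\subsection{Elliptic tails}

\begin{lemm}\label{lemm:elliptic}
Let $C_v$ be a smooth curve of genus one with one mark and one framed point. Then $R_v$ is isomorphic, as a graded $G$-algebra, to $\bigoplus_m\C[\mathrm{Mat}_{2\times2}]_{4m}$. In particular, it does not depend on $C_v$.
\end{lemm}
\begin{proof}
The line bundle $\L(4;4)$ descends along the second fibration at the mark to the stack of bundles with a fixed determinant of degree $-1$. There is exactly one stable bundle with this determinant \cite{At57}. So the stable locus is a dense open substack $B\mu_2$. The line bundle is trivial on it, since $H_4(C_v;4)\neq0$. After adding the frame, the stable locus becomes $\PGL(2,\C)$ with $G$ acting by translation. Restriction gives injective maps
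\[ R_{v,m}\hookrightarrow\C[\PGL(2,\C)]=\bigoplus_{\ell\text{ even}}V_\ell^{\oplus(\ell+1)}, \]
compatible with $G$ and with products.

By Lemma \ref{lemm:hecke}, the multiplicity of $V_\ell$ in $R_{v,m}$ is $\dim H_{4m}(C_v;4m-\ell)$. This equals $\ell+1$ for even $\ell\leq4m$ and $0$ otherwise. So the image is the sum of the isotypic components with $\ell\leq4m$. This is the space of functions $f/\det^{2m}$, where $f$ is a form of degree $4m$ on $2\times2$ matrices.
\end{proof}

\begin{theo}\label{theo:tails}
Let $g\geq3$ and $d\in\Z/2$. The map $\phi$ is regular at the general point $[C'\cup_yC'']$ of $\Delta_1$, where $C''$ has genus one. Its value depends only on $(C',y)\in M_{g-1,1}$. Hence $\phi(\Delta_1)$ has dimension at most $3g-5$.
\end{theo}
\begin{proof}
In the balanced colouring $C''$ is odd. By \eqref{equ:glue} and Lemma \ref{lemm:elliptic}, the algebra $A(C'\cup_yC'')$ does not depend on $C''$. Now apply Theorem \ref{theo:limits}.
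\end{proof}

\begin{coro}\label{coro:notDM}
Let $\widetilde M$ be the normalisation of $M^K_{g,d}$. Then the inverse of $\phi$ does not extend to a morphism $\widetilde M\to\Mbar_g$. Neither does its composition with the Torelli map to the Satake compactification of $A_g$.
\end{coro}
\begin{proof}
Normalisation is finite, so the lift of $\phi$ to $\widetilde M$ is still constant when $(C',y)$ is general and fixed and $C''$ varies. The Torelli map sends $C'\cup_yC''$ to the product of the two Jacobians, which is not constant.
\end{proof}

\section{The CM line bundle}\label{sec:CM}

Let $n\geq2g-2$ with $n\equiv d$ modulo $2$. Let $\mathcal B\subset\overline{\mathcal M}_{g,n}$ be the open substack of balanced coloured curves. It surjects onto $\overline{\mathcal M}_g$. We write $\lambda$ and $\delta_i$ for the pullbacks of the Hodge class and of the boundary classes.

For a flat polarised family, the slope $c_1/\rk$ of the direct image of the $m$-th power of the polarisation has an expansion $m\xi_1-\xi_0+o(1)$. By the Knudsen--Mumford expansion, the CM class is a positive multiple of $\xi_0$, with a factor depending only on the Hilbert polynomial (see \cite{Xu25}). We call $\xi_0$ for the bundles $\A_m$ the \emph{CM class of $\A$}. It is defined on all of $\mathcal B$. On the open sets constructed in Theorem \ref{theo:limits}, it is a positive multiple of the pullback of the polarisation of $M^K_{g,d}$.

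\begin{theo}\label{theo:CM}
The CM class of $\A$ is $\frac12\big(3\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i\big)$, where
\[ b_0=\frac13-\frac{Z_d(2g)}{2\pi^2Z_d(2g-2)},\qquad b_i=\frac{\int_0^1\theta^2F_i(\theta)\,d\theta}{\int_0^1F_i(\theta)\,d\theta}\quad(i\geq1). \]
Moreover, $b_1=12b_0-3$.
\end{theo}
\begin{proof}
Put $k=4m$ and $\kappa=k+2$. By \cite{MOP15}, the slope of the bundle of covacua is
\[ \frac{3k}{2\kappa}\,\lambda+\frac k4\sum_{j=1}^n\psi_j-\sum_i\E_m\Big[\frac{\ell_e(\ell_e+2)}{4\kappa}\Big]\delta_i. \]
The $i$-th mean is taken on a balanced curve with a single node $e$ of type $i$. By Theorem \ref{theo:blocks}, $\xi_0$ is the constant term of this expression in $m$. The classes $\psi_j$ do not contribute, and $\lambda$ has coefficient $\frac32$. With $\theta_e=(\ell_e+1)/\kappa$ we have
\[ \frac{\ell_e(\ell_e+2)}{4\kappa}=\Big(m+\frac12\Big)\theta_e^2-\frac1{4\kappa}. \]
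So it remains to show that $\E_m\theta_e^2=b_i+o(1/m)$. For $i\geq1$ this is Lemma \ref{lemm:mean} i).

Let $i=0$. Estimating \eqref{equ:verlinde} as in that lemma, we find that the multiplicity of $\ell_e$ is proportional to $F_0(\theta_e)+O(\kappa^{-2})$, where
\[ F_0(\theta)=\sum_{j\geq1}(-1)^{d(j-1)}\frac{\sin^2\pi j\theta}{j^{2g-2}}. \]
This is a polynomial on $[0,1]$ which vanishes at both ends, so the trapezoidal rule applies with error $O(\kappa^{-2})$. The value of $b_0$ follows from
\[ \int_0^1\sin^2\pi j\theta\,d\theta=\frac12,\qquad\int_0^1\theta^2\sin^2\pi j\theta\,d\theta=\frac16-\frac1{4\pi^2j^2}. \]

Finally, $F_1(\theta)$ is proportional to $\theta\sum_j(-1)^{(d+1)(j-1)}j^{3-2g}\sin\pi j\theta$, and
\[ \int_0^1\theta\sin\pi j\theta\,d\theta=\frac{(-1)^{j-1}}{\pi j},\qquad\int_0^1\theta^3\sin\pi j\theta\,d\theta=\frac{(-1)^{j-1}}{\pi j}\Big(1-\frac6{\pi^2j^2}\Big). \]
Hence $b_1=1-6Z_d(2g)/(\pi^2Z_d(2g-2))=12b_0-3$.
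\end{proof}

A pencil of elliptic tails has $(\lambda,\delta_0,\delta_1)=(1,12,-1)$. So the relation $b_1=12b_0-3$ says that the CM class has degree zero on it, in agreement with Theorem \ref{theo:tails}.

\begin{exam}
For $g=3$ and $d=0$, the CM class is proportional to $21\lambda-2\delta_0-3\delta_1$. As $g\to\infty$, the slope $3/b_0$ tends to $18\pi^2/(2\pi^2-3)\approx10.61$ in both degrees.
\end{exam}

The contraction of elliptic tails is the morphism from $\Mbar_g$ to the space $\Mbar^{ps}_g$ of pseudostable curves \cite{Sc91}. This is the model which the Hassett--Keel program attaches to slopes between $10$ and $11$ \cite{HH09}. This motivates the following conjecture.

\begin{conj}\label{conj}
For every balanced coloured curve $C$, the variety $N(C)$ is K-semistable. The resulting morphism $\phi$ identifies $\Mbar^{ps}_g$ with the normalisation of $M^K_{g,d}$.
\end{conj}

\end{document}
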